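\documentclass[10pt,twoside]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SpG}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Idm}{\mathrm{I}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\title[A short proof of Nielsen's theorem]{A short proof of Nielsen's theorem on
products of symplectic conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Nielsen, any two cyclic, strictly hyperbolic conjugacy classes of
$\SpG(2n,K)$, $2n\ge 4$, multiply to a set containing every nonscalar element $M$,
with the possible exception of involutions in dimension $4$. We give a short,
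self-contained proof. It treats all characteristics at once and needs no normal
form for $M$. The main tool is a Lagrangian subspace invariant under $M+M^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's conjecture asks for a conjugacy class $\Omega$ with $\Omega^2=G$ in every
finite nonabelian simple group $G$. For groups of Lie type over fields with more than
$8$ elements it is a theorem of Ellers and Gordeev \cite{EG}. Nielsen \cite{N}
obtained it for the projective symplectic groups from a result which holds over every
field $K$. The preprint of Liao, Wang and Zhang \cite{LWZ} on the remaining groups of
Lie type relies on this result for the symplectic groups over $\GF(2)$ and $\GF(3)$.

For a monic $q\in K[x]$ of degree $n$ with $q(0)\ne0$, put
$q^*(x)=q(0)^{-1}x^nq(x^{-1})$. A conjugacy class of $\SpG(2n,K)$ is \emph{cyclic and
strictly hyperbolic} if its minimal polynomial is $qq^*$ for such a $q$ prime to
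$q^*$. Let $f$ be the symplectic form on $V=K^{2n}$. An element $M\in\SpG(2n,K)$ is
\emph{alternate} if $f(v,Mv)=0$ for all $v\in V$. Scalars are alternate, and an
alternate $M$ satisfies $M^2=\Idm_{2n}$ (see \ref{alternate}).

\begin{theorem}[Nielsen {\cite[Theorem 1.1]{N}}]\label{main}
Let $\Omega_1$ and $\Omega_2$ be cyclic, strictly hyperbolic conjugacy classes of
$\SpG(2n,K)$, where $2n\ge4$.
\begin{enumerate}
\item Every nonscalar element lies in $\Omega_1\Omega_2$, provided that $2n\ge6$, or
$K=\GF(3)$, or both classes are triangularizable.
\item For $2n=4$, every element which is not alternate lies in $\Omega_1\Omega_2$.
In particular, so does every $M$ with $M^2\ne\Idm_4$.
\end{enumerate}
\end{theorem}

In characteristic $2$, part (2) says slightly more than \cite{N}, since it includes
the involutions which are not alternate. An example in $\SpG(4,5)$
\cite[Example 1.2]{N} shows that the proviso in (1) cannot be omitted.

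\begin{corollary}[{\cite[Corollary 1.3]{N}}]
If $2n\ge4$ and $(2n,|K|)\ne(4,2)$, then $\PSp(2n,K)$ is the square of a conjugacy
class.
\end{corollary}

\begin{proof}
We use the polynomials of \cite{N}. For $|K|\ge4$ take $q=(x-\lambda)^n$ with
$\lambda\ne0,\pm1$. For $K=\GF(3)$ take a product of degree $n$ of copies of the
irreducible polynomials $x^2-x-1$ and $x^3-x-1$. For $K=\GF(2)$ take $q=x^n+x^k+1$
with $k=\lfloor n/2\rfloor+1$; here $q-q^*=x^{n-k}(x+1)^{2k-n}$ and $q(0)=q(1)=1$.
In each case $q$ is prime to $q^*$. By Lemma \ref{class}, the elements with minimal
polynomial $qq^*$ form a class $\Omega=\Omega^{-1}$. So $\Omega^2$ contains
$\Idm_{2n}$, and it contains the nonscalar elements by Theorem \ref{main}(1).
\end{proof}

Like Nielsen, we deduce the theorem from two lemmas, one on $\SpG(2n,K)$ and one on
$\GL(n,K)$. Let $\PC(M)$ be the set of \emph{principal corners} of $M$, that is, of
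upper left $n\times n$ blocks of the conjugates of $M$ in $\SpG(2n,K)$.

\begin{lemma}\label{corners}
Let $n\ge2$, let $M\in\SpG(2n,K)$ be nonscalar, and let $\delta\in K^*$. Then at
least one of the following holds.
\begin{enumerate}
\item[(a)] There are $0<m<n$, $P_1\in\GL(m,K)$ and $P_2\in\GL(n-m,K)$ with
$\det P_1\det P_2=\delta$ such that
\[
\begin{pmatrix}P_1&Z\\0&P_2\end{pmatrix}\in\PC(M)
\quad\text{for every $m\times(n-m)$ matrix $Z$.}
\]
\item[(b)] $n=2$, $|K|\le3$, and $\Idm_2\in\PC(M)$.
\item[(c)] $n=2$, $M$ is alternate, and $\PC(M)$ contains every traceless matrix.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{linear}
Let $\Phi_1,\Phi_2$ be cyclic conjugacy classes of $\GL(n,K)$, and let $0<m<n$. If
$P_1\in\GL(m,K)$ and $P_2\in\GL(n-m,K)$ satisfy
$\det P_1\det P_2=\det\Phi_1\det\Phi_2$, then
\[
\begin{pmatrix}P_1&Z\\0&P_2\end{pmatrix}\in\Phi_1\Phi_2
\quad\text{for some $m\times(n-m)$ matrix $Z$.}
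\]
\end{lemma}

Lemma \ref{linear} and the passage from corners to products are taken from \cite{N}.
The former is Lemma 4.3 there, and belongs to the work of Lev \cite{Lev} and of
B\"unger and Nielsen \cite{BN} on cyclic classes. We prove it in full in Section 4.

The simplification lies in Lemma \ref{corners}. In \cite{N}, corners are computed from
normal forms. These rest on Huppert's description of the orthogonally indecomposable
isometries, on the factorizations into involutions of Wonenburger and Dokovi\'c, and
on a separate study of unipotent elements in characteristic $2$. A case analysis then
leads to nonprimary corners, transvections, and some others. We ask instead for
corners with a free block $Z$, which fit Lemma \ref{linear} as they stand, and find
them on a single Lagrangian subspace. None of the results just listed is needed.
Beyond elementary linear algebra we use only Chevalley's theorem that a quadratic form
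in at least $3$ variables over a finite field has a nontrivial zero
\cite[Ch.~I, \S2]{Serre}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $q_iq_i^*$ be the minimal polynomial of $\Omega_i$, with $q_i$ prime to $q_i^*$,
and let $\Phi_i$ be the class of $\GL(n,K)$ with minimal polynomial $q_i$. Let $M$ be
one of the elements named in the theorem.

It is enough to find a matrix $A\in\PC(M)\cap\Phi_1\Phi_2$. Indeed, write $A=A_1A_2$
with $A_i\in\Phi_i$, and let
$P=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be conjugate to $M$.
Since $P$ is symplectic, $CA^{-1}$ is symmetric. With $A_1^+$ denoting the inverse
transpose of $A_1$, the matrices
\[
Q_1=\begin{pmatrix}\Idm_n&0\\CA^{-1}&\Idm_n\end{pmatrix}
\begin{pmatrix}A_1&0\\0&A_1^+\end{pmatrix},
\qquad
Q_2=Q_1^{-1}P=\begin{pmatrix}A_2&*\\0&*\end{pmatrix}
\]
are therefore symplectic. By Lemma \ref{class}, $Q_i\in\Omega_i$. Hence $P$ and $M$
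lie in $\Omega_1\Omega_2$.

If $n=2$ and $|K|\le3$, we first normalize the $q_i$. They have no root $0,\pm1$, so
they are irreducible, and $q_i\ne q_i^*$. This forces $K=\GF(3)$ and
$\{q_i,q_i^*\}=\{x^2+x-1,\ x^2-x-1\}$. So we may take $q_1=x^2+x-1$ and $q_2=q_1^*$.
For $X\in\Phi_1$, both $X^{-1}$ and $-X$ then lie in $\Phi_2$. Thus $\Phi_1\Phi_2$
contains $\Idm_2$ and the traceless matrix $-X^2=X-\Idm_2$.

Now apply Lemma \ref{corners} with $\delta=\det\Phi_1\det\Phi_2$. In case (a), Lemma
\ref{linear} provides $A$. In case (b), take $A=\Idm_2$. In case (c) we need a
traceless matrix in $\Phi_1\Phi_2$. As $M$ is alternate and $n=2$, our hypotheses say
that $K=\GF(3)$, where we have just found one, or that $q_1=(x-a)(x-b)$ and
$q_2=(x-c)(x-d)$ split over $K$. In the latter case put $s=ac+bd$ and take
\[
A=\begin{pmatrix}a&1\\0&b\end{pmatrix}\begin{pmatrix}c&1\\0&d\end{pmatrix}
\ \text{ if }s=0,\qquad
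A=\begin{pmatrix}a&0\\-s&b\end{pmatrix}\begin{pmatrix}c&1\\0&d\end{pmatrix}
\ \text{ if }s\ne0.
\]
The factors are nonscalar, hence cyclic, and $\tr A=0$.
\end{proof}

\section{Preliminaries}

\subsection{Notation}
Matrices act on column vectors. We write $A'$ for the transpose of $A$, and
$A^+=(A')^{-1}$. The form $f$ has Gram matrix
$\left(\begin{smallmatrix}0&\Idm_n\\-\Idm_n&0\end{smallmatrix}\right)$, and $\perp$
always refers to $f$. A \emph{Lagrangian} is a subspace $E$ of $V$ with $E=E^\perp$.

Let $V=E\oplus F$ with Lagrangians $E$ and $F$, and let $\pi$ be the projection onto
$E$ along $F$. Any basis of $E$, followed by the dual basis of $F$, is a symplectic
basis of $V$. So the matrix of $\pi M|_E$ in any basis of $E$ belongs to $\PC(M)$. In
particular, $\PC(M)$ is closed under similarity.

\subsection{Two standard facts}

\begin{lemma}\label{class}
Let $q$ be monic of degree $n$, with $q(0)\ne0$, and prime to $q^*$. The elements of
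$\SpG(2n,K)$ with minimal polynomial $qq^*$ form one conjugacy class. It contains
every upper or lower block triangular symplectic matrix whose upper left $n\times n$
block has minimal polynomial $q$.
\end{lemma}

\begin{proof}
Let $P\in\SpG(2n,K)$ have minimal polynomial $qq^*$. Then $V=E\oplus F$, where
$E=\ker q(P)=\im q^*(P)$ and $F=\ker q^*(P)=\im q(P)$. The adjoint of $q(P)$ is
$q(P^{-1})=q(0)P^{-n}q^*(P)$, so $E^\perp=\im q^*(P)=E$. Likewise $F^\perp=F$. As
$P|_E$ has minimal polynomial $q$ and $\dim E=n$, it is represented by the companion
matrix $C_q$ in some basis of $E$. Hence $P$ is conjugate to $C_q\oplus C_q^+$.

A block triangular matrix as in the statement has diagonal blocks $A$ and $A^+$, with
minimal polynomials $q$ and $q^*$. Its minimal polynomial is divisible by both, and
so equals $qq^*$.
\end{proof}

\begin{lemma}\label{complement}
Let $E$ be a Lagrangian. Every totally isotropic subspace $N$ with $N\cap E=0$ lies
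in a Lagrangian complement of $E$.
\end{lemma}

\begin{proof}
If $\dim N<n$, then $(E+N)^\perp$ is a nonzero subspace of $E$, so it is not
contained in $N$. Thus $N^\perp\not\subseteq E+N$. Adjoin to $N$ a vector of $N^\perp$
outside $E+N$, and repeat.
\end{proof}

\section{Principal corners: Proof of Lemma \ref{corners}}

\subsection{The corners on a given Lagrangian}
Fix $M$ and $\delta$ as in Lemma \ref{corners}. To a Lagrangian $E$ we attach a
bilinear form and a subspace,
\[
\beta(u,w)=f(u,Mw)\quad(u,w\in E),\qquad R=E\cap M^{-1}E.
\]
The right radical of $\beta$ is $R$, and its left radical is $E\cap ME=MR$. The next
lemma is a basis-free variant of Nielsen's observation that a corner $A$, with
adjacent block $B$, can be changed to $A+BS$ for any symmetric $S$.

\begin{lemma}\label{criterion}
Let $A$ be an endomorphism of $E$ which agrees with $M$ on $R$, and for which the
form $(u,w)\mapsto\beta(Au,w)$ is symmetric. Then the matrices of $A$ belong to
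$\PC(M)$.
\end{lemma}

\begin{proof}
The subspace $N=\{Mu-Au: u\in E\}$ is totally isotropic, because
\[
f(Mu-Au,\,Mw-Aw)=\beta(Aw,u)-\beta(Au,w)=0.
\]
If $Mu-Au\in E$, then $u\in R$ and so $Mu-Au=0$. Thus $N\cap E=0$, and $N$ lies in a
Lagrangian complement $F$ of $E$ by Lemma \ref{complement}. The projection onto $E$
along $F$ sends $Mu$ to $Au$.
\end{proof}

\begin{corollary}\label{radical}
If $\beta$ is symmetric or alternating and $0\ne R\ne E$, then {\rm(a)} holds.
\end{corollary}

\begin{proof}
The two radicals of $\beta$ coincide, so $MR=R$. Extend a basis of $R$ to a basis of
$E$. Then $\beta$ has Gram matrix $0\oplus H$ with $H$ invertible. Let $P_1$ be the
matrix of $M|_R$. Define $P_2$ by $P_2'H=S$, where $S$ is a diagonal matrix chosen so
that $\det P_1\det P_2=\delta$. For every $Z$, the map
$A=\left(\begin{smallmatrix}P_1&Z\\0&P_2\end{smallmatrix}\right)$ agrees with $M$ on
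$R$, and $\beta(Au,w)$ has the symmetric Gram matrix $A'(0\oplus H)=0\oplus S$. So
Lemma \ref{criterion} applies.
\end{proof}

\subsection{The case that $M$ is not alternate}
The operator $M+M^{-1}$ and the isotropy of its cyclic subspaces are familiar from
numerical linear algebra \cite{Lin,MW}; see also Waterhouse \cite{W} for the
structure of such operators. The following argument works over any field.

\begin{lemma}\label{symmetric}
Every $v\in V$ lies in a Lagrangian $E$ for which $\beta$ is symmetric.
\end{lemma}

\begin{proof}
Put $T=M+M^{-1}$. For all $u,w\in V$ we have
\begin{equation}\label{T}
f(u,Tw)=f(u,Mw)-f(w,Mu)=f(Tu,w),
\end{equation}
and in particular $f(w,Tw)=0$. Hence every subspace $K[T]u$ is totally isotropic: if
$w=T^{\lfloor(i+j)/2\rfloor}u$, then $f(T^iu,T^ju)$ equals $f(w,w)$ or $f(w,Tw)$.

Let $E$ be maximal among the totally isotropic $T$-invariant subspaces containing
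$K[T]v$. By \eqref{T}, $E^\perp$ is $T$-invariant. So for $u\in E^\perp$ the subspace
$E+K[T]u$ is again totally isotropic and $T$-invariant, whence $u\in E$. Thus $E$ is
a Lagrangian. For $u,w\in E$, \eqref{T} gives $\beta(u,w)-\beta(w,u)=f(u,Tw)=0$.
\end{proof}

Suppose that $f(v,Mv)\ne0$, and take $E$ as in Lemma \ref{symmetric}. Then
$\beta(v,v)\ne0$, so $R\ne E$. By Corollary \ref{radical} we may assume that $R=0$,
that is, $\beta$ is nondegenerate. By Lemma \ref{criterion}, $\PC(M)$ now contains
the matrices of all maps
\begin{equation}\label{rankone}
u\mapsto\lambda u+t\,\beta(w,u)\,w\qquad(\lambda,t\in K,\ w\in E).
\end{equation}

Assume first that $\lambda^n\ne\delta$ for some $\lambda\in K^*$, so that
$\alpha=\delta\lambda^{1-n}$ differs from $\lambda$. With $w=v$ and
$t=(\alpha-\lambda)/\beta(v,v)$, the map \eqref{rankone} has matrix
$\lambda\Idm_{n-1}\oplus(\alpha)$ in a suitable basis. Every
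$\left(\begin{smallmatrix}\lambda\Idm_{n-1}&Z\\0&\alpha\end{smallmatrix}\right)$ is
similar to this matrix, so (a) holds.

Otherwise all elements of $K^*$ are roots of $x^n-\delta$, so $\delta=1$ and
$|K|\le n+1$. By \eqref{rankone}, $\Idm_n\in\PC(M)$. For $n=2$ this is (b). For
$n\ge3$, Chevalley's theorem gives $w\ne0$ with $\beta(w,w)=0$, and \eqref{rankone}
with $\lambda=t=1$ is a transvection. Every
$\left(\begin{smallmatrix}\Idm_{n-1}&Z\\0&1\end{smallmatrix}\right)$ is the identity
or a transvection, and all transvections are similar. So (a) holds.

\subsection{The case that $M$ is alternate}\label{alternate}
Here $\beta$ is alternating on every Lagrangian. Polarizing $f(v,Mv)=0$ and using
\eqref{T}, we also get $f(u,Mw)=f(Mu,w)=f(u,M^{-1}w)$ for all $u,w\in V$. Hence
$M^2=\Idm_{2n}$. As $M$ is nonscalar, there is a vector $v$ with $Mv\notin Kv$, and
then a vector $u$ with
\[
f(u,v)=0,\qquad f(u,Mv)\ne0.
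\]

Let $n\ge3$. The subspace $\langle u,v,Mu,Mv\rangle^\perp$ is nonzero and
$M$-invariant. Since $(M-1)(M+1)=0$, it contains an eigenvector $e$ of $M$. Let $E$
be a Lagrangian containing the totally isotropic subspace $\langle u,v,e\rangle$. Then
$e\in R$ and $v\notin R$, so (a) holds by Corollary \ref{radical}.

Let $n=2$. Then $E=\langle u,v\rangle$ is a Lagrangian on which $\beta$ is
nondegenerate, so $R=0$. For every endomorphism $A$ of this plane,
\[
\beta(Au,v)-\beta(Av,u)=\beta(Au,v)+\beta(u,Av)=(\tr A)\,\beta(u,v).
\]
So Lemma \ref{criterion} applies to all traceless $A$, and (c) holds. This proves
Lemma \ref{corners}. \qed

\section{Proof of Lemma \ref{linear}}

We follow the plan of \cite[Section 4]{N}, with the usual recurrence for Hessenberg
matrices in place of the determinant expansions. The first lemma is well known; the
induction is that of Sourour \cite{Sourour}.

\begin{lemma}\label{LU}
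Every $P\in\GL(k,K)$ is similar to a product $LU$ with $L$ lower and $U$ upper
triangular.
\end{lemma}

\begin{proof}
Let $k\ge2$ and $0\ne e\in K^k$. Some hyperplane contains neither $e$ nor $Pe$,
because the dual space is not the union of two proper subspaces. In a basis made of
$e$ and a basis of this hyperplane,
$P=\left(\begin{smallmatrix}a&b\\c&D\end{smallmatrix}\right)$ with $a\in K^*$.
Changing the basis of the hyperplane conjugates the invertible matrix $D-ca^{-1}b$.
By induction we may assume that $D-ca^{-1}b=L_0U_0$ with $L_0$ lower and $U_0$ upper
triangular. Then
\[
P=\begin{pmatrix}1&0\\ca^{-1}&L_0\end{pmatrix}
\begin{pmatrix}a&b\\0&U_0\end{pmatrix}.\qedhere
\]
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis of $K^n$, with indices read modulo $n$, and
define $W\in\GL(n,K)$ by $We_i=e_{i+1}$.

\begin{lemma}\label{shift}
Let $0<m<n$, let $U=(u_{ij})\in\GL(n,K)$ be upper triangular, and let $\Phi$ be a
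cyclic class of $\GL(n,K)$ with $\det\Phi=\det WU$. Then the entries $u_{ij}$ with
$i\le m<j$ can be changed so that $WU\in\Phi$.
\end{lemma}

\begin{proof}
Define polynomials $p_0=1,p_1,\dots,p_n$ by
\[
x\,p_{j-1}=u_{1j}p_1+\dots+u_{jj}p_j\qquad(1\le j\le n).
\]
Then $\deg p_j=j$. These equations say that $WU$ is the matrix of multiplication by
$x$ on $K[x]/(p_n-1)$ in the basis $p_0,\dots,p_{n-1}$. So $WU$ is cyclic, with
characteristic polynomial $\chi=(p_n-1)\det U$.

Add $t\ne0$ to an entry $u_{ij}$ with $i<j$. This leaves $p_0,\dots,p_{j-1}$
unchanged and adds $-tp_i/u_{jj}$ to $p_j$. By induction on $k\ge j$, it adds to
$p_k$ a polynomial of degree $i+k-j$ whose leading coefficient is $t$ times a nonzero
constant. Thus we can give the coefficient of $x^{n-(j-i)}$ in $\chi$ any value,
without affecting the higher ones.

For $i\le m<j$, the difference $j-i$ takes all the values $1,\dots,n-1$. So we can
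prescribe the coefficients of $x^{n-1},\dots,x$ in turn. The constant term is
determined by $\det WU$, which has not changed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
By Lemma \ref{LU} we may assume that $P_i=L_iU_i$, with $L_i$ lower and $U_i$ upper
triangular. Consider
\[
L=\begin{pmatrix}L_1&X\\0&L_2\end{pmatrix},\qquad
U=\begin{pmatrix}U_1&Y\\0&U_2\end{pmatrix}.
\]
After moving a diagonal factor from $L_1$ to $U_1$, we have $\det WU=\det\Phi_2$, and
hence $\det LW^{-1}=\det\Phi_1$. By Lemma \ref{shift}, $WU\in\Phi_2$ for some $Y$.

Define $J$ by $Je_i=e_{m+1-i}$. This involution reverses each of the lists
$e_1,\dots,e_m$ and $e_{m+1},\dots,e_n$, and $JW^{-1}J=W$. So $JLJ$ is upper
triangular, and its upper right block is $X$ with rows and columns reversed. Moreover
$LW^{-1}$ is similar to $J(W^{-1}L)J=W(JLJ)$. By Lemma \ref{shift} again,
$LW^{-1}\in\Phi_1$ for some $X$. Therefore
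\[
\begin{pmatrix}P_1&L_1Y+XU_2\\0&P_2\end{pmatrix}
=(LW^{-1})(WU)\in\Phi_1\Phi_2.\qedhere
\]
\end{proof}

\end{document}
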